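# Single-Qubit Quantum Neural Networks: Optimal Multivariate Approximation, Capacity, and the Road Ahead

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum Neural Networks (QNNs) that re-upload their input to one qubit are usually described as adequate for univariate functions and limited for multivariate ones. They are now known to be universal, but the circuit size that a given accuracy requires has not been determined. This paper determines it up to a constant factor.

For every dimension $d\ge2$ and smoothness $s>0$, one qubit with fixed encoding gates approximates every Hölder-$s$ function with values in $(-1,1)$ to uniform error $\varepsilon$ using $O(\varepsilon^{-d/s}/\log(1/\varepsilon))$ gates. This is a logarithmic factor below the $\varepsilon^{-d/s}$ parameters of known multi-qubit constructions. It is also optimal in the worst case among circuits of two-qubit gates on any number of qubits, even with polynomially bounded trainable input weights. With fixed encoding gates, the logarithmic gain is impossible for $d=1$.

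The construction stores a logarithmic number of retrievable bits per gate. Consequently, single-qubit networks with $L$ layers have fat-shattering dimension $\Theta(L\log L)$, and the logarithm in the standard uniform generalization bound for QNNs cannot be removed.

## 1 Introduction

A Machine Learning (ML) model is useful only if it can represent the target function at an affordable size. In Quantum Machine Learning (QML), both qubits and gates are scarce. It is therefore important to know how many gates must be paid when the number of qubits is reduced.

The extreme case is the single-qubit QNN, which alternates trainable rotations with rotations by the input (Pérez-Salinas et al., 2020). The QML survey of Zaman et al. (2023) reports that this model approximates all univariate functions, and it cautions designers about multivariate ones. The caution comes from Yu et al. (2022), who observed that $L$ layers produce on the order of $L^d$ Fourier coefficients from only $O(L)$ parameters. The survey proves no theorems of its own. Its assessment of single-qubit QNNs is the statement improved here.

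Later work has answered part of the question. Universality with trainable input weights was already known (Pérez-Salinas et al., 2021), and Pérez-Salinas et al. (2024) obtained it with fixed encoding gates. Liu and Pira (2026) and Senge (2026) bounded the cost of replacing a weighted encoding gate by fixed ones. Shaya and Pira (2026) studied the quantum resources, such as coherence, that the trainable gates must supply.

Multivariate approximation rates have been obtained on several qubits. Yu et al. (2024) approximate Hölder functions, away from thin strips, with $O(\varepsilon^{-d/s})$ parameters and depth $O(\varepsilon^{-d/s}\log(1/\varepsilon))$. Neufeld et al. (2025) and Tang et al. (2026) use Fourier expansions, and Jing et al. (2026) implement such expansions with the fewest possible input queries. Each of these constructions spends at least one parameter per expansion coefficient. We use one qubit, and asymptotically fewer gates than there are coefficients.

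**Table 1.** Approximation of functions with smoothness $s$ in $d$ variables.

| Work | Multivariate | One qubit | Fixed encoding | Guarantee at error $\varepsilon$ |
|---|:-:|:-:|:-:|---|
| Pérez-Salinas et al. (2021) | ✓ | ✓ | ✗ | universality |
| Yu et al. (2022) | ✗ | ✓ | ✓ | universality |
| Yu et al. (2024) | ✓ | ✗ | ✓ | $O(\varepsilon^{-d/s})$ parameters, $O(\varepsilon^{-d/s}\log\frac1\varepsilon)$ depth |
| Pérez-Salinas et al. (2024) | ✓ | ✓ | ✓ | universality |
| Neufeld et al. (2025), one-qubit result | ✗ | ✓ | ✓ | $O(\varepsilon^{-1/s})$ gates |
| This work, $d\ge2$ | ✓ | ✓ | ✓ | $\Theta(\varepsilon^{-d/s}/\log\frac1\varepsilon)$ gates, optimal at every width |

### 1.1 Scope and Contributions

We study the expressivity of noiseless circuits, with $d$ and $s$ fixed and $\varepsilon\to0$. **The contributions are as follows.**

- **Optimal Approximation on One Qubit:** We construct a target-independent architecture with $O(\varepsilon^{-d/s}/\log(1/\varepsilon))$ gates and parameters. Its error is at most $\varepsilon$ on the whole domain (Theorem 1 and Corollary 2).
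- **No Gain from Width or Input Weights:** The construction meets the counting lower bound for general circuits. Entanglement and polynomially bounded input weights therefore save at most a constant factor in the worst case (Theorem 3).
- **Tight Capacity and Generalization Bounds:** A network with $L$ layers can fit arbitrary binary labels on $\Theta(L\log L)$ points with a constant margin (Theorem 4). The uniform generalization bound of Caro et al. (2022) is therefore tight, including its logarithm (Corollary 12).

Several ingredients come from earlier work.

- Saving a logarithm in circuit size is the phenomenon found by Shannon (1949) and Lupanov (1958). Analogues for continuous functions appear in Gashkov (1986) and Yarotsky (2017).
- The matrix of Lemma 8 adapts the coin-weighing matrices of Lindström (1965) and Cantor and Mills (1966), in a Walsh-function form like that of Bshouty (2009).
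- Switching gates by conjugation follows Barrington (1989) and Cosentino et al. (2013).
- The lower bound is a standard entropy argument (Kolmogorov and Tikhomirov, 1959; Caro et al., 2022).

The new step is to realize coin-weighing compression on one qubit at constant cost per stored angle, and to make it work for continuous inputs without any workspace.

### 1.2 Outline

Section 2 defines the model, and Section 3 states the main results. Section 4 builds circuits that encode smooth phases and compressed tables. Section 5 assembles them into the approximating network. Section 6 proves the lower bounds, and Section 7 gives the applications to learning. Section 8 concludes. Appendix A states the classical tools that we use.

## 2 Data Re-Uploading Preliminaries

This section fixes the notation and recalls the one quantum result that the proofs need.

Logarithms are to base 2. We write $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $|t|_{\mathbb T}$ for the distance from $t$ to $2\pi\mathbb Z$. Matrix norms are operator norms. The Pauli matrices are $X,Y,Z$, the Hadamard gate is $H$, and
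$$R_Z(t)=e^{-\mathrm itZ/2},\qquad D(\varphi)=e^{\mathrm i\varphi Z}.$$
The positive constants $C$ and $c$ may change from line to line.

### 2.1 Single-Qubit Circuits

A *schedule* of length $L$ is a sequence $(j_1,\dots,j_L)\in\{1,\dots,d\}^L$. A *circuit* with this schedule and its *output* are
$$U(x)=W_LR_Z(x_{j_L})W_{L-1}\cdots W_1R_Z(x_{j_1})W_0,\qquad h_U(x)=\langle0|U(x)^\dagger ZU(x)|0\rangle .$$
The trainable gates $W_t\in\mathrm U(2)$ do not depend on $x$. Each gate $R_Z(x_j)$ is an *upload*. The circuit has $2L+1$ gates and $O(L)$ real parameters. This is the native model of Yu et al. (2022).

We say that $U$ *implements the phase $\varphi$ within $\xi$* if $\|U(x)-D(\varphi(x))\|\le\xi$ for all $x$. Four rules are used throughout.

- Concatenating circuits adds their phases and lengths, and the errors at most add.
- Shifting an input by a constant costs no uploads.
- $U^\dagger$ is a circuit with the reversed schedule, because $R_Z(-t)=XR_Z(t)X$.
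- $\|D(\varphi)-D(\varphi')\|\le|\varphi-\varphi'|_{\mathbb T}$.

### 2.2 General Circuits

The lower bound covers a larger model. A *general circuit* acts on any number of qubits, starts in $|0\cdots0\rangle$, and outputs the expectation of $Z$ on the first qubit. Each gate is one of the following:

- an arbitrary $x$-independent unitary on at most two qubits;
- a rotation $R_Z(w\cdot x)$ on one qubit, where $w\in\mathbb R^d$ is a vector of weights.

Inputs range over $[0,2\pi]^d$. The gates, their positions, and the weights may all depend on the target.

### 2.3 Target Functions

Write $s=s_0+\alpha$ with $s_0\ge0$ an integer and $0<\alpha\le1$. For $f$ on $\mathbb T^d$, the norm $\|f\|_{C^s}$ is the largest of the sup norms of the derivatives of order at most $s_0$ and the $\alpha$-Hölder constants of the derivatives of order $s_0$. For $R>0$ and $0<\rho<1$, set
$$\mathcal F=\{f:\mathbb T^d\to[-\rho,\rho]\ :\ \|f\|_{C^s}\le R\}.$$
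Targets with a larger range are handled by multiplying the observable by a constant.

### 2.4 Quantum Signal Processing

Lemma 3 of Yu et al. (2022) states the following. Let $P,Q$ be Laurent polynomials in $e^{\mathrm it/2}$ of degree at most $L$ and parity $L\bmod 2$, with $|P|^2+|Q|^2=1$ for real $t$. Then $\begin{pmatrix}P&-Q\\ \bar Q&\bar P\end{pmatrix}$ is a univariate circuit with $L$ uploads. Taking $Q$ from the Fejér–Riesz factorization of $1-|P|^2$ gives the form that we use.

**Fact QSP.** *If $P$ is a complex trigonometric polynomial of degree at most $n$ with $|P|\le1$, then some univariate circuit with exactly $2n$ uploads satisfies $U(t)\in\mathrm{SU}(2)$ and $\langle0|U(t)|0\rangle=P(t)$.*

The difference of two matrices in $\mathrm{SU}(2)$ is a scalar multiple of a unitary, so its norm is the length of its first column. The circuit of Fact QSP therefore satisfies, for every real $\varphi$,
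$$\|U(t)-D(\varphi)\|^2=2-2\,\mathrm{Re}\big(e^{-\mathrm i\varphi}P(t)\big)\le2\,|P(t)-e^{\mathrm i\varphi}|.\tag{1}$$

## 3 Expressive Power of a Single Qubit

This section states the main results. Theorems 1, 3 and 4 are proved in Sections 5, 6 and 7, respectively.

### 3.1 Approximation Rate

**Theorem 1.** *Let $d\ge2$ and $s,R>0$. There is $C=C(d,s,R)$ such that, for every $0<\varepsilon\le1/2$, there is a schedule of length*
$$L\le C\,\frac{\varepsilon^{-d/s}}{\log(1/\varepsilon)}$$
*with the following property. Every $\varphi:\mathbb T^d\to\mathbb R$ with $\|\varphi\|_{C^s}\le R$ is implemented within $\varepsilon$ by a circuit with this schedule.*

**Corollary 2.** *Schedules of the same order of length, with $C$ also depending on $\rho$, achieve the following.*

*(a) For every $f\in\mathcal F$, some circuit satisfies $\|h_U-f\|_\infty\le\varepsilon$.*

*(b) For every complex $f$ with $|f|\le\rho$ and $\|f\|_{C^s}\le R$, some circuit satisfies $\|\langle0|U|0\rangle-f\|_\infty\le\varepsilon$.*

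*Proof.* Composing $f$ with a fixed function that is smooth near the closed disk of radius $\rho$ gives a $C^s$ norm bounded in terms of $d,s,R,\rho$.

For (a), implement $\varphi=\frac12\arccos f$ within $\varepsilon/2$ and conjugate by $H$. The ideal circuit $e^{\mathrm i\varphi X}$ has output $\cos2\varphi=f$. The output error is at most twice the operator error.

For (b), put
$$\varphi_1=\arccos(\mathrm{Re}f),\qquad \varphi_2=\tfrac12\arccos\frac{\mathrm{Im}f}{\sqrt{1-(\mathrm{Re}f)^2}}.$$
Both arguments of $\arccos$ lie in $[-\rho,\rho]$. The top-left entry of $e^{-\mathrm i\varphi_2X}D(\varphi_1)e^{\mathrm i\varphi_2X}$ is $\cos\varphi_1+\mathrm i\sin\varphi_1\cos2\varphi_2=f$. Implement each of the three factors within $\varepsilon/3$. ∎

### 3.2 Optimality

**Theorem 3.** *Let $d\ge1$ and $\kappa\ge0$. There are $c,\varepsilon_0>0$, depending only on $d,s,R,\rho,\kappa$, such that the following holds for $\varepsilon\le\varepsilon_0$. Suppose that every $f\in\mathcal F$ is approximated with mean absolute error at most $\varepsilon$ on $[0,2\pi]^d$ by a general circuit with at most $T$ gates and weights $\|w\|_\infty\le\varepsilon^{-\kappa}$. Then*
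$$T\ge c\,\frac{\varepsilon^{-d/s}}{\log(1/\varepsilon)}.$$

For $d\ge2$, the worst-case gate count on $\mathcal F$ is thus $\Theta(\varepsilon^{-d/s}/\log(1/\varepsilon))$. This holds in every $L^p$ norm with $1\le p\le\infty$, and for every permitted number of qubits.

### 3.3 Capacity

A class of functions *$\gamma$-shatters* points $z_1,\dots,z_n$ if there are thresholds $\tau_i$ such that, for each $\sigma\in\{\pm1\}^n$, some $h$ in the class satisfies $\sigma_i(h(z_i)-\tau_i)\ge\gamma$ for all $i$. The largest such $n$ is the fat-shattering dimension at margin $\gamma$.

**Theorem 4.** *Fix $d\ge2$ and $0<\gamma<1$, and let $L$ be large. There is one schedule of length at most $L$ whose outputs $\gamma$-shatter at least $cL\log L$ points, with all thresholds zero. The outputs of all schedules of length at most $L$ together $\gamma$-shatter at most $CL\log L$ points.*

## 4 Data Encoding

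This section provides the two building blocks of the network. One implements smooth product phases, and the other stores a $K\times K$ table with $O(K^2/\log K)$ uploads at fixed precision. In every lemma, the schedule depends only on the numerical parameters, and not on the functions or tables being encoded.

### 4.1 Smooth Phase Encoding

**Lemma 5.** *Let $m\ge2$ be an integer, $M,\Lambda\ge1$ and $0<\xi<1$. Let $\omega\in C^m(\mathbb T)$ be real, with $\|\omega^{(l)}\|_\infty\le\Lambda M^l$ for $1\le l\le m$. Then $\omega$ can be implemented within $\xi$ using at most $C(m,\Lambda)M\xi^{-2/m}$ uploads.*

*Proof.* The chain rule gives $\|(e^{\mathrm i\omega})^{(m)}\|_\infty\le CM^m$. Put $\delta=\xi^2/4$. By Jackson's theorem (Appendix A.1), there is a trigonometric polynomial $P_0$ of degree at most $CM\xi^{-2/m}$ with $\|P_0-e^{\mathrm i\omega}\|_\infty\le\delta$. Then $P=P_0/(1+\delta)$ satisfies $|P|\le1$ and $|P-e^{\mathrm i\omega}|\le2\delta$. Fact QSP and (1) give an error of at most $\sqrt{4\delta}=\xi$. ∎

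A product of $d$ such functions may have about $M^d$ significant Fourier coefficients. Nevertheless, its cost remains linear in $M$.

**Lemma 6.** *Let $m,M,\Lambda,\xi$ be as in Lemma 5, and let $a\in[-\Lambda,\Lambda]$. Let $\omega_1,\dots,\omega_d\in C^m(\mathbb T)$ be real, with $\|\omega_i^{(l)}\|_\infty\le\Lambda M^l$ for $0\le l\le m$. Then $a\prod_i\omega_i(x_i)$ can be implemented within $\xi$ using at most $C(d,m,\Lambda)M\xi^{-6/m}$ uploads.*

*Proof.* Fix a smooth real $2\pi$-periodic function $g$ with $g(\tau)=\tau^d$ on $[-1,1]$. For $\sigma\in\{\pm1\}^d$, let
$$\tau_\sigma(x)=\frac1{d\Lambda}\sum_i\sigma_i\omega_i(x_i)\in[-1,1].$$
The polarization identity $2^dd!\prod_it_i=\sum_\sigma(\prod_i\sigma_i)(\sum_i\sigma_it_i)^d$ gives
$$a\prod_i\omega_i(x_i)=\sum_\sigma a_\sigma\, g(\tau_\sigma(x)),\qquad |a_\sigma|\le C.$$

Lemma 5 with $M=1$ gives a circuit in one variable $\tau$ that implements $a_\sigma g(\tau)$ within $\xi/2^{d+1}$, using $n\le C\xi^{-2/m}$ uploads. At $\tau=\tau_\sigma(x)$, each of its uploads equals
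$$R_Z(\tau_\sigma(x))=\prod_iD\Big(-\frac{\sigma_i\omega_i(x_i)}{2d\Lambda}\Big).$$
Implement each factor by Lemma 5, within $\xi'=\xi/(2^{d+1}dn)$. Since $m\ge2$, we have $\xi'\ge c\xi^2$, so each factor costs at most $CM\xi^{-4/m}$ uploads.

Concatenate over $\sigma$. The error is at most $2^d(\xi/2^{d+1}+dn\xi')=\xi$. The length is at most $2^ddn\cdot CM\xi^{-4/m}\le CM\xi^{-6/m}$. ∎

### 4.2 Look-Up Encoding

The next circuit takes prescribed values on a grid and is flat to high order at each grid point. It is modeled on the majority vote used to boost phase estimation.

**Lemma 7.** *Let $K\ge2$ and $p\ge1$ be integers, and put $t_u=2\pi u/K$. For any real $\theta_0,\dots,\theta_{K-1}$, there is a univariate circuit with $4pK$ uploads such that, for all $t$ and $u$,*
$$\|U(t)-D(\theta_u)\|\le(K|t-t_u|_{\mathbb T})^p.$$

*Proof.* Let $F(t)=|K^{-1}\sum_{l=0}^{K-1}e^{\mathrm ilt}|^2$. It is nonnegative and has degree $K-1$. Expanding the square gives $\sum_uF(t-t_u)=1$ and
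$$1-F(t)=K^{-2}\sum_{l,l'}\big(1-\cos((l-l')t)\big)\le\frac{K^2|t|_{\mathbb T}^2}{12}.$$

Draw $2p-1$ independent samples from the distribution $(F(t-t_u))_u$. Let $S_u(t)$ be the probability that at least $p$ of them equal $u$. This is a trigonometric polynomial in $t$ of degree at most $2pK$. The events for different $u$ are disjoint, so $\sum_uS_u\le1$. If the event for $u$ fails, at least $p$ samples differ from $u$. Hence
$$1-S_u(t)\le\binom{2p-1}{p}(1-F(t-t_u))^p\le4^{p-1}\Big(\frac{K^2|t-t_u|_{\mathbb T}^2}{12}\Big)^p.$$

The polynomial $P=\sum_ue^{\mathrm i\theta_u}S_u$ satisfies $|P|\le1$ and $|P-e^{\mathrm i\theta_u}|\le2(1-S_u)$. Fact QSP and (1) give
$$\|U(t)-D(\theta_u)\|^2\le4(1-S_u(t))\le(K|t-t_u|_{\mathbb T})^{2p}.\qquad∎$$

### 4.3 Compression of Angles

Angles add modulo $2\pi$. Signed sums of a few precise angles can therefore reproduce many coarse ones.

**Lemma 8.** *For integers $K,q\ge2$, there is a matrix $A\in\{\pm1\}^{K\times r}$ with $r\le48K\log q/\log K$ and the following property. For every $\theta\in\mathbb R^K$, there is $\phi\in\mathbb R^r$ with $|(A\phi)_v-\theta_v|_{\mathbb T}\le2\pi/q$ for every row $v$.*

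*Proof.* **Columns.** Put $K'=8K\log q\ge16$, and let $n$ be the least integer with $n2^n\ge K'$. Then $n\ge3$ and $4^n\ge K'$, so $n-1\ge2n/3\ge\frac13\log K'$. By minimality of $n$,
$$r:=2^n<\frac{2K'}{n-1}\le\frac{6K'}{\log K'}\le\frac{48K\log q}{\log K}.$$
Index the columns by the subsets $E\subseteq\{1,\dots,n\}$, and write $\chi_S(E)=(-1)^{|S\cap E|}$.

**Rows.** Let $\nu_0=\lfloor(n/2-1)/\log q\rfloor+1$, which is at least $n/(4\log q)$. Index the rows by the pairs $(S,\mu)$ with $S\subseteq\{1,\dots,n\}$, $|S|\ge n/2$ and $0\le\mu<\nu_0$. There are at least $2^{n-1}\nu_0\ge K$ such pairs. We prove the claim for all these rows and then keep $K$ of them.

Since $q^\mu\le2^{|S|-1}$, there is a $\pm1$-valued function $\tau_{S,\mu}$ on the subsets of $S$ whose values sum to $2q^\mu$. Define
$$A_{(S,\mu),E}=\chi_S(E)\,\tau_{S,\mu}(E\cap S).$$
This row depends only on $E\cap S$, so it is orthogonal to $\chi_{S'}$ unless $S'\subseteq S$. Its inner product with $\chi_S$ is $2^{n-|S|+1}q^\mu$.

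**Choice of $\phi$.** Write $\phi=\sum_{|S|\ge n/2}2^{|S|-n-1}z_S\chi_S$ with real unknowns $z_S$. Then
$$(A\phi)_{(S,\mu)}=q^\mu z_S+\big(\text{a linear combination of the }z_{S'}\text{ with }S'\subsetneq S\big).$$
Choose the $z_S$ in order of increasing $|S|$. When $S$ is reached, the second term is already fixed. It remains to bring $q^\mu z_S$ close, modulo $2\pi$, to a prescribed $y_\mu\in[0,2\pi)$ for each $\mu$. Set
$$a_\mu=\Big\lfloor\frac{qy_\mu}{2\pi}\Big\rfloor\in\{0,\dots,q-1\},\qquad z_S=2\pi\sum_{\mu<\nu_0}a_\mu q^{-\mu-1}.$$
Both $y_\mu$ and $q^\mu z_S\bmod2\pi$ lie in the interval $[2\pi a_\mu/q,\,2\pi(a_\mu+1)/q)$. Later choices do not affect these rows. ∎

### 4.4 Compressed Table Encoding

The second input variable now becomes essential. One variable selects the angles, and the other selects the signs with which they are added.

**Lemma 9.** *Let $K,q\ge2$ and $p\ge1$ be integers, and let $r$ be as in Lemma 8. For every table $\theta\in\mathbb R^{K\times K}$, there is a circuit in $(x_1,x_2)$ with*
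$$12pKr\le576\,p\,\frac{K^2\log q}{\log K}$$
*uploads and the following property. Whenever $|x_1-t_u|_{\mathbb T}\le\Delta$ and $|x_2-t_v|_{\mathbb T}\le\Delta$,*
$$\|U(x_1,x_2)-D(\theta_{uv})\|\le\frac{2\pi}q+3r(K\Delta)^p.$$

*Proof.* For each $u$, apply Lemma 8 to $(\theta_{uv})_v$ to obtain $\phi^{(u)}\in\mathbb R^r$. The matrix $A$ is the same for all $u$. For each column $l$, build two circuits from Lemma 7.

- $G_l(x_1)$ is the look-up circuit for the angles $(\phi^{(u)}_l)_u$.
- $F_l(x_2)$ is the look-up circuit for the angles $(\frac\pi4(1-A_{vl}))_v$, conjugated by $H$. Thus $F_l(t_v)=I$ if $A_{vl}=1$, and $F_l(t_v)=\mathrm iX$ if $A_{vl}=-1$.

Define
$$U(x_1,x_2)=\prod_{l=1}^rF_l(x_2)\,G_l(x_1)\,F_l(x_2)^\dagger .$$
Since $XD(\varphi)X=D(-\varphi)$, we have $U(t_u,t_v)=D((A\phi^{(u)})_v)$. This is within $2\pi/q$ of $D(\theta_{uv})$. Moving from $(t_u,t_v)$ to $(x_1,x_2)$ changes each of the $3r$ factors by at most $(K\Delta)^p$. Each factor has $4pK$ uploads. ∎

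## 5 The Approximation Algorithm

This section proves Theorem 1. A compressed table is reliable only very close to its grid points, so a single table cannot cover the domain. We therefore expand the target in wavelets and split each scale into many sparse grids. Each sparse grid receives its own table, and a conjugation cancels that table wherever it is unreliable.

### 5.1 Wavelet Pre-Processing

Fix
$$m=\lceil96(s+d)\rceil,\qquad p=\lceil12s+16\rceil .$$
All constants in this section depend only on $d,s,R$.

Periodized Daubechies wavelets of class $C^m$ give the uniformly convergent expansion
$$\varphi=c_0+\sum_{j\ge0}\ \sum_{e\in\{0,1\}^d\setminus\{0\}}\ \sum_{k\in\{0,\dots,2^j-1\}^d}c^e_{j,k}\Psi^e_{j,k},\qquad \Psi^e_{j,k}(x)=\prod_{i=1}^d\psi^{e_i}_{j,k_i}(x_i).$$
Appendix A.2 shows that there are constants $\Lambda,\lambda\ge1$ with the following properties, where $M=2^j$.

- **(W1)** $|c^e_{j,k}|\le B_j:=\Lambda2^{-js}$.
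- **(W2)** $\psi^{e_i}_{j,k_i}(t)=0$ unless $|t-2\pi k_i/M|_{\mathbb T}\le2\pi\lambda/M$.
- **(W3)** $\sum_{k_i}|(\psi^{e_i}_{j,k_i})^{(l)}(t)|\le\Lambda M^l$ for all $t$ and $0\le l\le m$. In particular, $\sum_k|\Psi^e_{j,k}(x)|\le\Lambda^d$.

Let $J$ be an integer larger than a suitable constant, and put
$$N=2^J,\qquad\xi=N^{-(s+d)}.$$
The choice of $m$ gives $\xi^{-6/m}\le N^{1/16}$. We will implement $\varphi$ within $CN^{-s}$ using at most $CN^d/J$ uploads.

The constant $c_0$ needs no uploads. We discard the levels $j>J$, which by (W1) and (W3) changes the phase by at most $CN^{-s}$.

### 5.2 Coarse Levels

There are at most $2^dN^{d/4}$ wavelets with $j\le J/4$. Implement each term $c^e_{j,k}\Psi^e_{j,k}$ separately, within $\xi$, by Lemma 6. The total error is at most $2^dN^{d/4}\xi\le CN^{-s}$. Since $d\ge2$, the total length is at most
$$CN^{d/4}\cdot N^{1/4}\cdot N^{1/16}\le CN^{d-1}\le CN^d/J.$$

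### 5.3 Sign Layers

Now let $J/4<j\le J$. Fix a type $e$, and write $\Psi_k=\Psi^e_{j,k}$. Set
$$M=2^j,\qquad\ell=J-j,\qquad K=2^{\lceil3j/4\rceil},\qquad\nu=\lceil(s+1)\ell\rceil+1,\qquad q=2^\nu .$$
Then $K$ divides $M$, and $M^{3/4}\le K\le2M^{3/4}$. Since $J$ is large, $M/K>2\lambda$.

**Lemma 10.** *For any signs $\sigma_k\in\{\pm1\}$ and any $a\in[-\Lambda,\Lambda]$, the phase $a\sum_k\sigma_k\Psi_k$ can be implemented within*
$$C|a|/q+M^d\xi$$
*using at most $C\nu M^d/j$ uploads. The schedule does not depend on $a$ or on the signs.*

*Proof.* **Sparse grids.** Every index $k$ can be written uniquely as
$$k(b,u,v)=b+\Big(\frac{uM}K,\frac{vM}K,0,\dots,0\Big),\qquad0\le u,v<K,$$
where $0\le b_1,b_2<M/K$ and $0\le b_i<M$ for $i\ge3$. There are $M^d/K^2$ offsets $b$. For each offset, define the envelope and its signed version,
$$\Omega_b=\sum_{u,v}\Psi_{k(b,u,v)},\qquad\Omega_b^\sigma=\sum_{u,v}\sigma_{k(b,u,v)}\Psi_{k(b,u,v)}.$$
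The envelope $\Omega_b$ is a product of $d$ univariate functions. By (W3), these satisfy the hypotheses of Lemma 6. Hence some circuit $E_b$ implements $a\Omega_b$ within $\xi$ using at most $CMN^{1/16}$ uploads.

**Sign tables.** Apply Lemma 9 to the table $\theta_{uv}=\frac\pi4(1-\sigma_{k(b,u,v)})$, with the shifted inputs $x_1-2\pi b_1/M$ and $x_2-2\pi b_2/M$. Conjugate the resulting circuit by $H$, and call it $V_b$.

Put $\Delta=2\pi\lambda/M$. If $\Psi_{k(b,u,v)}(x)\ne0$, then by (W2) the shifted inputs lie within $\Delta$ of $t_u$ and $t_v$. Therefore
$$\|V_b(x)-e^{\mathrm i\theta_{uv}X}\|\le\eta:=\frac{2\pi}q+3r(K\Delta)^p.\tag{2}$$

We claim that $\eta\le C/q$. Since $\ell<3j$, we have $q\le4M^{3(s+1)}$ and $\nu\le Cj$. The latter gives $r\le48K\nu/\log K\le CM$. Also $K\Delta\le4\pi\lambda M^{-1/4}$. By the choice of $p$,
$$r(K\Delta)^p\le CM^{1-p/4}\le CM^{-3(s+1)}\le C/q,$$
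which proves the claim.

**Conjugation.** We next show that, for every $x$,
$$\big\|V_b(x)\,D(a\Omega_b(x))\,V_b(x)^\dagger-D(a\Omega_b^\sigma(x))\big\|\le2\eta\,|a\,\Omega_b(x)|.\tag{3}$$
Because $M/K>2\lambda$, at most one wavelet with offset $b$ is nonzero at $x$.

If none is nonzero, both matrices in (3) equal $I$, whatever the value of $V_b(x)$.

Otherwise, let $k=k(b,u,v)$ be the index of the nonzero wavelet, and put $\beta=a\Omega_b(x)$. Then $a\Omega_b^\sigma(x)=\sigma_k\beta$. Since $D(\beta)=\cos\beta\,I+\mathrm i\sin\beta\,Z$, the left side of (3) equals
$$|\sin\beta|\;\|V_b(x)ZV_b(x)^\dagger-\sigma_kZ\|.$$
We have $\sigma_kZ=e^{\mathrm i\theta_{uv}X}Ze^{-\mathrm i\theta_{uv}X}$, so (2) bounds this quantity by $2\eta|\beta|$. This proves (3).

**The layer.** Take the circuit $\prod_bV_bE_bV_b^\dagger$. Since $\sum_b\Omega_b^\sigma=\sum_k\sigma_k\Psi_k$, its error at $x$ is at most
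$$\sum_b\big(2\eta|a||\Omega_b(x)|+\xi\big)\le2\eta|a|\Lambda^d+M^d\xi\le C|a|/q+M^d\xi .$$

It remains to count uploads. The circuits $V_b$ and $V_b^\dagger$ together have at most $C\nu K^2/j$ uploads. Since $N<M^4$ and $K^2\ge M^{3/2}$, the circuit $E_b$ has at most $CM^{5/4}\le CK^2/j$ uploads. Multiplying by the number $M^d/K^2$ of offsets gives $C\nu M^d/j$. ∎

### 5.4 Assembling the Network

*Proof of Theorem 1.* Every number in $[-1,1]$ has a signed binary expansion $\sum_{\mu\ge1}\pm2^{-\mu}$. By (W1), at a level $J/4<j\le J$ and for a type $e$, there are signs $\sigma_k^{(\mu)}$ with
$$\Big|c^e_{j,k}-B_j\sum_{\mu=1}^{\nu}2^{-\mu}\sigma_k^{(\mu)}\Big|\le B_j/q.$$
For $\mu=1,\dots,\nu$, apply Lemma 10 with $a=B_j2^{-\mu}$ and the signs $\sigma^{(\mu)}$. Concatenate these circuits over $\mu$, $e$ and $j$, together with $D(c_0)$ and the circuits of Section 5.2.

**Error.** By (W3), rounding the coefficients of one level and type changes the phase by at most $\Lambda^dB_j/q$. Its sign layers add an error of at most $CB_j/q+\nu M^d\xi$. We have
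$$\frac{B_j}{q}\le\Lambda N^{-s}2^{\ell s}2^{-(s+1)\ell}=\Lambda N^{-s}2^{-\ell},\qquad\nu M^d\xi\le C(\ell+1)2^{-\ell d}N^{-s}.$$
Both bounds are summable over $\ell\ge0$. Including the coarse and discarded levels, the total error is at most $C_1N^{-s}$ for a constant $C_1\ge1$.

**Length.** Each level has $(2^d-1)\nu$ sign layers. Since $j>J/4$, all the sign layers together have length at most
$$C\sum_{J/4<j\le J}\frac{\nu^2M^d}{j}\le\frac{CN^d}{J}\sum_{\ell\ge0}(\ell+1)^22^{-\ell d}\le\frac{CN^d}J.$$
The coarse levels obey the same bound.

Finally, take the least admissible $J$ with $C_12^{-Js}\le\varepsilon$. Then $N\le C\varepsilon^{-1/s}$ and $J\ge\log(1/\varepsilon)/s$, which gives the stated length. The target enters only through the trainable gates, so the schedule does not depend on it. ∎

## 6 Limitations of Quantum Neural Networks

This section shows that wider circuits cannot improve the rate, and that the assumption $d\ge2$ is necessary.

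### 6.1 Counting General Circuits

**Lemma 11.** *Let $T\ge1$, $w_{\max}\ge1$ and $0<\delta\le1/2$. The outputs of general circuits with at most $T$ gates and weights $\|w\|_\infty\le w_{\max}$ can be covered by $2^{C(d)\,T\log(Tw_{\max}/\delta)}$ balls of radius $\delta$ in the uniform norm.*

*Proof.* After relabeling qubits and padding with identities, the circuit has exactly $T$ gates on at most $2T+1$ qubits, the first of which is measured. Each gate has at most $(2T+1)^2$ possible positions.

A volume bound in $\mathbb C^{4\times4}$ gives a $\delta/(2T)$-net of $\mathrm U(4)$ with at most $(CT/\delta)^{32}$ elements. A grid of $(CTw_{\max}/\delta)^d$ weight vectors approximates every encoding gate within $\delta/(2T)$, uniformly on $[0,2\pi]^d$.

Rounding all gates to these sets moves the circuit by at most $\delta/2$, and its output by at most $\delta$. Counting the rounded circuits gives the bound. ∎

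*Proof of Theorem 3.* Fix a nonzero smooth function $g$ with compact support in $(0,1)^d$. For an integer $n\ge8$ and signs $\sigma_k$ indexed by $k\in\{0,\dots,n-1\}^d$, define
$$f_\sigma(x)=c\,n^{-s}\sum_k\sigma_k\,g\Big(\frac{nx}{2\pi}-k\Big),\qquad x\in[0,2\pi]^d.$$
The summands have disjoint supports. Hence $f_\sigma\in\mathcal F$ for a small constant $c$ that does not depend on $n$ or $\sigma$.

By the Varshamov–Gilbert bound (Appendix A.3), there are at least $2^{n^d/8}$ sign vectors that differ pairwise in at least $n^d/8$ positions. The corresponding functions have pairwise mean absolute distance at least $c_1n^{-s}$, where $c_1=c\|g\|_{L^1}/4$.

Choose $n=\lfloor(c_1/(5\varepsilon))^{1/s}\rfloor$, which is at least 8 for small $\varepsilon$. The targets are then at least $5\varepsilon$ apart. Their approximants are at least $3\varepsilon$ apart in mean, and hence in the uniform norm. A ball of radius $\varepsilon$ contains at most one approximant, so Lemma 11 gives
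$$c\,\varepsilon^{-d/s}\le n^d/8\le C\,T\log(T\varepsilon^{-\kappa-1}).$$
If $T\ge\varepsilon^{-d/s}$, the theorem holds. Otherwise the logarithm is at most $C\log(1/\varepsilon)$, and the theorem follows by division. ∎

### 6.2 The Univariate Case

Let $d=1$, and consider a circuit of any width with $L$ unweighted uploads. Its output is a trigonometric polynomial of degree at most $L$, so it is orthogonal to $\cos((L+1)x)$.

The function $c(L+1)^{-s}\cos((L+1)x)$ lies in $\mathcal F$ for a small constant $c$. By orthogonality, its mean absolute distance from every such output is at least $c(L+1)^{-s}/2$. Thus $\Omega(\varepsilon^{-1/s})$ uploads are necessary, and Theorem 1 fails for $d=1$.

## 7 Applications

This section applies the compressed table to the capacity and generalization of QNNs.

### 7.1 Memorization

*Proof of Theorem 4.* Put $q=\lceil4\pi/(1-\gamma)\rceil$ and
$$K=\Big\lfloor\Big(\frac{L\log L}{1728\log q}\Big)^{1/2}\Big\rfloor .$$
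For large $L$ we have $\log K\ge\frac13\log L$. The schedule of Lemma 9 with $p=1$ then has length at most $576K^2\log q/\log K\le L$.

Consider the $K^2$ points $(t_u,t_v,0,\dots,0)$ with arbitrary labels $\sigma_{uv}\in\{\pm1\}$. Apply Lemma 9 to $\theta_{uv}=\frac\pi4(1-\sigma_{uv})$ with $\Delta=0$, and conjugate by $H$. At each point, the output is within $4\pi/q\le1-\gamma$ of $\cos2\theta_{uv}=\sigma_{uv}$. So these $K^2\ge cL\log L$ points are $\gamma$-shattered with thresholds zero.

Conversely, $n$ shattered points yield $2^n$ outputs that are pairwise at least $2\gamma$ apart in the uniform norm. Lemma 11 with $T=2L+1$, $w_{\max}=1$ and $\delta=\gamma/2$ gives $n\le CL\log L$. ∎

### 7.2 Generalization

Caro et al. (2022) bound the generalization gap of a model with $T$ trainable local gates and $n$ samples by $O(\sqrt{T\log T/n})$, uniformly over the parameters. One qubit attains this order.

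For labels $y\in\{\pm1\}$, use the loss $(1-yh(x))/2$. Write $\mathcal R(h)$ for the expected loss and $\widehat{\mathcal R}_n(h)$ for the average loss on $n$ independent samples.

**Corollary 12.** *For $d\ge2$ and large $L$, there are a schedule of length at most $L$ and a data distribution such that, for all $n\ge L\log L$,*
$$\mathbb E\sup_U\big(\mathcal R(h_U)-\widehat{\mathcal R}_n(h_U)\big)\ge c\sqrt{\frac{L\log L}{n}},$$
*where $U$ ranges over the circuits with this schedule.*

*Proof.* Take the schedule and the $K^2\le n$ points of Section 7.1, with $\gamma=1/2$. Draw the input uniformly from these points, and draw the label as an independent fair sign. Every model then has expected loss $1/2$.

Let $\Sigma_z$ be the sum of the labels observed at the point $z$. Some circuit satisfies $\Sigma_zh_U(z)\ge|\Sigma_z|/2$ for all $z$. Its generalization gap is at least $\sum_z|\Sigma_z|/(4n)$.

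Put $\bar n=n/K^2\ge1$. Then $\mathbb E\Sigma_z^2=\bar n$ and $\mathbb E\Sigma_z^4\le\bar n+3\bar n^2\le4\bar n^2$. Hölder's inequality gives
$$\mathbb E|\Sigma_z|\ge\frac{(\mathbb E\Sigma_z^2)^{3/2}}{(\mathbb E\Sigma_z^4)^{1/2}}\ge\frac{\sqrt{\bar n}}2 .$$
The expected gap is therefore at least $K/(8\sqrt n)$. ∎

The example also applies to models that receive their input once, as a quantum state. Supply $(u,v)$ as a basis state, and replace each upload by fixed controlled rotations. There are still at most $L+1$ trainable gates, each used once.

## 8 Conclusion and Road Ahead

For multivariate Hölder functions, restricting a QNN to one qubit and fixed encoding gates costs only a constant factor in worst-case gate count. The optimal count is $\Theta(\varepsilon^{-d/s}/\log(1/\varepsilon))$. Parameter counting alone underestimates the model, because a circuit with $L$ layers can hold on the order of $L\log L$ bits that are readable at constant margin.

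These are results on expressivity. Single-qubit circuits are easy to simulate classically, so no quantum advantage follows. The following questions remain open.

- **Trainability:** Our parameters depend discontinuously on the target. This is unavoidable, since continuous selection requires $\Omega(\varepsilon^{-d/s})$ parameters (DeVore et al., 1989). We do not know whether gradient-based training can find the compressed circuits.
- **Noise:** Errors of $O(\varepsilon/L)$ per gate preserve the guarantee up to a constant factor, so $O(\log(1/\varepsilon))$ bits per parameter suffice. We have not analyzed a fixed noise rate.
- **Scalability:** The constants grow with $d$ and $s$ and have not been optimized. Additional qubits may still help when the dimension grows or the target has special structure.
- **Saturated Targets:** Corollary 2 assumes $\rho<1$. The rate for targets that reach $\pm1$, with an unscaled observable, is not settled here.

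## Appendix A: Technical Concepts and Definitions

### A.1 Jackson's Theorem

For $g\in C^m(\mathbb T)$ and $n\ge1$, there is a trigonometric polynomial $P$ of degree at most $n$ with $\|g-P\|_\infty\le C(m)\,n^{-m}\|g^{(m)}\|_\infty$ (DeVore and Lorentz, 1993, Chapter 7).

### A.2 Periodized Wavelets

We use the following results of Daubechies (1992, Chapters 6–7 and Sections 9.3 and 10.1). For every $m$, there are a real orthonormal scaling function $\psi^0$ and an associated wavelet $\psi^1$ with these properties. Both lie in $C^m(\mathbb R)$ and are supported in $[-\lambda,\lambda]$ for some integer $\lambda$. Moreover, $\int t^l\psi^1(t)\,dt=0$ for $0\le l\le m$.

For $e\in\{0,1\}$ and $0\le k<2^j$, define
$$\psi^e_{j,k}(t)=\sum_{n\equiv k\ (\mathrm{mod}\ 2^j)}\psi^e\Big(\frac{2^jt}{2\pi}-n\Big).$$
The constant $1$ and the functions $2^{jd/2}\Psi^e_{j,k}$ of Section 5.1 form an orthonormal basis of $L^2(\mathbb T^d)$ with normalized measure.

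Property (W2) follows from the support condition. Property (W3) holds because at most $2\lambda+1$ integer translates of $\psi^e$ have a given point in their support.

For (W1), unfolding the periodization gives
$$c^e_{j,k}=\int_{\mathbb R^d}\varphi\big(2\pi2^{-j}(k+y)\big)\prod_i\psi^{e_i}(y_i)\,dy.$$
Some $e_i$ equals 1, and $m>s$. The Taylor polynomial of degree $s_0$ of the first factor at $y=0$ therefore integrates to zero against the product. On $[-\lambda,\lambda]^d$, the Taylor remainder is at most $CR2^{-js}$. This proves (W1) for a sufficiently large $\Lambda$.

By (W1) and (W3), the wavelet series converges uniformly. Its sum is $\varphi$, because it also converges to $\varphi$ in $L^2$.
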